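\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{times}
\usepackage[margin=2.0cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\sn}{{\mathbb S^{n-1}}}
\newcommand{\Bn}{B^n}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\OO}{\operatorname{O}}
\newcommand{\Val}{\operatorname{Val}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\MA}{\operatorname{MA}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Hess}{{\operatorname{D}}^2}
\DeclareMathOperator{\oZ}{Z}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\hp}{\tfrac{\pi}{2}}

\begin{document}

\title[The Hadwiger Theorem for $\SO(p)\times\SO(q)$]{The Hadwiger Theorem for $\SO(p)\times\SO(q)$:\\ Mixed Area Measures and Chiral Valuations}
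\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The continuous, translation and $\SO(p)\times\SO(q)$ invariant valuations on convex bodies in $\R^p\times\R^q$ are classified for all $p,q\ge2$. They are represented by $pq$ continuous densities and special mixed area measures. For $p=q$, a further family is found, which changes sign under reflections, and the admissible singularities of its densities are determined. As an application, rotation equivariant valuations with values in functions on Grassmannians are classified.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Let $\cK^n$ be the space of convex bodies (non-empty, compact, convex sets) in $\R^n$ with the Hausdorff metric. A functional $\oZ\colon\cK^n\to\R$ is a \emph{valuation} if
$$\oZ(K\cup L)+\oZ(K\cap L)=\oZ(K)+\oZ(L)$$
whenever $K$, $L$ and $K\cup L$ belong to $\cK^n$. Hadwiger \cite{Hadwiger} proved that the intrinsic volumes $V_0,\dots,V_n$ span the space of continuous valuations that are invariant under translations and under $\SO(n)$. It is a basic problem of valuation theory to find the corresponding theorem when $\SO(n)$ is replaced by a closed subgroup. If the subgroup is transitive on the unit sphere $\sn$, then the space in question has finite dimension by a result of Alesker \cite{Alesker00}, and explicit bases are known for many such groups (see, for example, \cite{Alesker03,Bernig,BernigFu}). We refer to \cite{KnoerrHyp,WangWu} for recent Hadwiger theorems in hyperbolic and spherical space.

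Much less is known for groups that are not transitive. Here the valuations depend on arbitrary functions, and the difficulty is to decide how singular these may be. Smooth $\SO(n-1)$ invariant valuations were described by Schuster and Wannerer \cite{SchusterWannerer}. The continuous ones were classified by Knoerr \cite{KnoerrZonal}, who used area measures with singular densities. Brauner, Hofst\"atter and Ortega-Moreno gave the following form of this result. We write $S(K_1,\dots,K_{n-1},\cdot)$ for the mixed area measure and $K[k]$ for $k$ copies of $K$, and we let $\Val_k$ be the space of continuous, translation invariant valuations on $\cK^n$ that are homogeneous of degree $k$.

\begin{theorem}[\cite{BHO}]\label{thm:zonal}
Let $n\ge3$ and $1\le k\le n-1$, and let $D$ be the unit ball of $e_n^\perp$. A valuation $\oZ\in\Val_k$ is $\SO(n-1)$ invariant if and only if there is $\alpha\in C([-1,1])$ such that
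$$\oZ(K)=\int_{\sn}\alpha(\langle u,e_n\rangle)\d S(K[k],D[n-1-k],u)$$
for every $K\in\cK^n$.
\end{theorem}

\noindent
The group $\SO(n-1)$ is the case $q=1$ of the groups $\SO(p)\times\SO(q)$ with $p+q=n$. These are the connected stabilizers of the linear subspaces of $\R^n$, so their invariant valuations govern all rotation equivariant valuations with values in functions on Grassmannians. They are also the maximal compact subgroups of the connected indefinite orthogonal groups, whose valuations were studied by Bernig and Faifman \cite{BernigFaifman}. To our knowledge, the classification problem has been open for every pair $p,q\ge2$, including the maximal torus $\SO(2)\times\SO(2)$ of $\SO(4)$. In this article we solve it for all such pairs.

From now on, let $p,q\ge2$ and $n=p+q$. Let $E:=\R^p\times\{0\}$ and $F:=\{0\}\times\R^q$, and let $B_E$ and $B_F$ be the unit balls of these subspaces. For $u=(x,y)\in\sn$, define $\theta=\theta(u)\in[0,\hp]$ by $|x|=\cos\theta$ and $|y|=\sin\theta$, and put $U:=\{u\in\sn\colon 0<\theta(u)<\hp\}$. For $0\le a\le p-1$ and $0\le b\le q-1$, set
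\begin{equation}\label{eq:Sab}
S_{a,b}(K,\cdot):=S(K[a+b+1],B_E[p-1-a],B_F[q-1-b],\cdot).
\end{equation}
If $p=q$, we need one more measure. When the support function $h_K$ is smooth away from the origin, let
\begin{equation}\label{eq:T}
\dd T(K,u):=\det\Big(\frac{\partial^2h_K}{\partial x_i\,\partial y_j}(u)\Big)_{i,j=1}^p\d u,
\end{equation}
where $\dd u$ is spherical Lebesgue measure. This signed measure has a weakly continuous extension to all $K\in\cK^n$ (see Lemma~\ref{le:T}). Our main result is the following.

\begin{theorem}\label{thm:main}
A functional $\oZ\colon\cK^n\to\R$ is a continuous, translation and $\SO(p)\times\SO(q)$ invariant valuation if and only if there are $c_0,c_n\in\R$ and $\alpha_{a,b},\zeta\in C([0,\hp])$ with $\zeta(0)=\zeta(\hp)=0$ such that
\begin{equation}\label{eq:main}
\oZ(K)=c_0+c_nV_n(K)+\sum_{a=0}^{p-1}\sum_{b=0}^{q-1}\int_{\sn}\alpha_{a,b}(\theta)\d S_{a,b}(K,u)
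+\int_U\frac{\zeta(\theta)}{(\cos\theta\sin\theta)^{(p+1)/2}}\d T(K,u)
\end{equation}
for every $K\in\cK^n$. The last term is present only if $p=q$, and then it converges absolutely.
\end{theorem}

\noindent
All terms but the last are $\OO(p)\times\OO(q)$ invariant. The last one is \emph{chiral}, that is, it changes sign if $K$ is reflected in a hyperplane containing $E$ or $F$. It has no counterpart in Theorem~\ref{thm:zonal}. We remark that the exponent $(p+1)/2$ is a half-integer for even $p$, and that the integral converges for every bounded $\zeta$ but is continuous in $K$ only if $\zeta$ tends to zero at both endpoints (see Corollary~\ref{co:discontinuous}).

The representation is unique after a normalization, and it also describes the topology. Let $\Bn$ be the unit ball, $\|\oZ\|:=\sup\{|\oZ(K)|\colon K\subset\Bn\}$, and let $\|\cdot\|_\infty$ be the supremum norm.

\begin{theorem}\label{thm:unique}
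In \eqref{eq:main}, the densities can be chosen such that
\begin{equation}\label{eq:normal}
\alpha_{a,b}(0)=0\qquad\text{for $a\ge1$ and $b\le q-2$.}
\end{equation}
Then $c_0$, $c_n$, the functions $\alpha_{a,b}$ and, for $p=q$, the function $\zeta$ are determined by $\oZ$. Moreover, $\|\oZ\|$ is equivalent to the norm $|c_0|+|c_n|+\sum_{a,b}\|\alpha_{a,b}\|_\infty+\|\zeta\|_\infty$, where $\zeta:=0$ for $p\ne q$.
\end{theorem}

Our approach is based on an idea of Colesanti, Ludwig and Mussnig \cite{CLM3}. Their Hadwiger theorem on convex functions \cite{CLM1} involves Hessian measures with singular densities. In \cite{CLM3}, they replace the smooth reference function $|x|^2/2$ in a mixed Monge--Amp\`ere measure by the singular function $|x|$, and they pass from one measure to the other by Reilly's divergence identity. The densities then become continuous and are the values of the valuation on cones. The relation of these measures to mixed area measures with disks is due to Hug, Mussnig and Ulivelli \cite{HMU}; see \cite{BOS} for a recent use of disks as reference bodies.

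We use the two singular reference functions $|x|$ and $|y|$ simultaneously. Reilly's identity now couples neighboring measures $S_{a,b}$, and cones are replaced by joins of $B_E$ and $B_F$. Chiral valuations vanish on all invariant bodies, so their densities cannot be found in this way. We recover them from support functions that oscillate at two different scales near $E$ and $F$, and this is the source of the exponent $(p+1)/2$. The strategy of combining a norm estimate with the density of regular valuations is taken from Knoerr \cite{KnoerrSingular,KnoerrZonal}. Other groups with one-dimensional orbit space, such as $\operatorname{U}(p)\times\operatorname{U}(q)$, are not treated here.

Section~\ref{se:prelim} contains notation and the known results that we need. The measures $S_{a,b}$ and $T$ are studied in Section~\ref{se:measures}, and two formulas for integration by parts are derived in Section~\ref{se:reilly}. In Section~\ref{se:densities}, the densities are recovered from the valuations. The main results are proved in Section~\ref{se:proofs}, and applications are given in the last section.

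\section{Preliminaries}\label{se:prelim}

Our general reference is Schneider \cite{Schneider}. We write $\kappa_j$ for the volume of the $j$-dimensional unit ball. The letter $C$ stands for positive constants that depend only on $p$ and $q$. A convex body $K$ is called \emph{smooth} if $h_K\in C^\infty(\R^n\backslash\{0\})$. Smooth bodies are dense in $\cK^n$.

\subsection{Valuations}\label{ss:valuations}
By results of McMullen and Hadwiger (see \cite[Sections 6.3 and 6.4]{Schneider}), every continuous, translation invariant valuation is a unique sum of elements of $\Val_0,\dots,\Val_n$, where $\Val_0$ consists of the constants and $\Val_n$ of the multiples of $V_n$. For $\oZ\in\Val_k$, the value $\oZ(\lambda_1K_1+\dots+\lambda_mK_m)$ is a homogeneous polynomial of degree $k$ in $\lambda_1,\dots,\lambda_m\ge0$. With $\|\cdot\|$, the space $\Val_k$ is a Banach space.

We use the following three theorems, where $1\le k\le n-1$.

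\begin{theorem}[Alesker \cite{Alesker01}]\label{thm:alesker}
The mixed volumes $K\mapsto V(K[k],L_1,\dots,L_{n-k})$ with $L_1,\dots,L_{n-k}\in\cK^n$ span a dense subspace of $\Val_k$.
\end{theorem}

\noindent
By continuity of mixed volumes, it suffices here to take smooth bodies $L_i$. A valuation $\oZ$ is \emph{even} if $\oZ(-K)=\oZ(K)$ and \emph{odd} if $\oZ(-K)=-\oZ(K)$ for every $K$.

\begin{theorem}[Klain \cite{Klain}]\label{thm:klain}
The restriction of $\oZ\in\Val_k$ to a $k$-dimensional subspace is a multiple of $k$-dimensional volume. If $\oZ$ is even and all these restrictions vanish, then $\oZ=0$.
\end{theorem}

\begin{theorem}[Alesker, Bernig and Schuster \cite{ABS}; Alesker and Bernstein \cite{AleskerBernstein}]\label{thm:abs}
An irreducible representation of $\SO(n)$ occurs at most once in the complexification of $\Val_k$. It occurs precisely if its highest weight $\lambda$ satisfies $\lambda_j=0$ for $j>\min\{k,n-k\}$, $|\lambda_j|\ne1$ for all $j$, and $|\lambda_2|\le2$. If, in addition, all $\lambda_j$ are even, then it consists of even valuations.
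\end{theorem}

\subsection{Mixed Discriminants and Mixed Measures}
We write $\det(A_1,\dots,A_m)$ for the polarization of the determinant of $m\times m$ matrices. It is non-negative and increasing in each entry on positive semidefinite matrices. The matrix of $k\times k$ minors of $A$ is denoted by $\Lambda^kA$. By the Cauchy--Binet formula,
\begin{equation}\label{eq:CB}
\Lambda^k\Big(\sum\nolimits_l v_l\otimes v_l\Big)=\sum_{l_1<\dots<l_k}(v_{l_1}\wedge\dots\wedge v_{l_k})\otimes(v_{l_1}\wedge\dots\wedge v_{l_k}).
\end{equation}

Functions on $\sn$ are identified with their positively $1$-homogeneous extensions. For such a function $h$, let $A_h(u)$ be the restriction of the Hessian $\Hess h(u)$ to $u^\perp$, and let $A_K:=A_{h_K}$. Mixed area measures are weakly continuous, and $K\mapsto S(K[k],L_1,\dots,L_{n-1-k},\cdot)$ is a translation invariant valuation. For smooth bodies,
$$\dd S(K_1,\dots,K_{n-1},u)=\det(A_{K_1}(u),\dots,A_{K_{n-1}}(u))\d u.$$

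We also need the mixed Monge--Amp\`ere measure $\MA(v_1,\dots,v_n;\cdot)$ of convex functions $v_i\colon\R^n\to\R$. It is symmetric, additive and positively homogeneous in each entry, unchanged when affine functions are added, and weakly continuous under locally uniform convergence. It is a valuation in a repeated entry, and it has the density $\det(\Hess v_1,\dots,\Hess v_n)$ on open sets where all $v_i$ are of class $C^2$ (see \cite[Theorem 4.3]{CLM3}).

\subsection{Adapted Coordinates}
Throughout, $c:=\cos\theta$ and $s:=\sin\theta$. Every $u\in U$ has the form $u=(c\,\xi,s\,\eta)$ with $\xi\in\mathbb S^{p-1}$ and $\eta\in\mathbb S^{q-1}$, and $\dd u=c^{p-1}s^{q-1}\d\theta\d\xi\d\eta$. We have the orthogonal decomposition
$$u^\perp=\R\nu\oplus W_1\oplus W_2,\qquad \nu:=(-s\,\xi,c\,\eta),\quad W_1:=E\cap\xi^\perp,\quad W_2:=F\cap\eta^\perp.$$
Let $P_1$ and $P_2$ be the orthogonal projections onto $W_1$ and $W_2$. The field $\nu$ is the spherical gradient of $\theta$, and
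\begin{equation}\label{eq:nu}
\nabla\nu=-\frac sc\,P_1+\frac cs\,P_2.
\end{equation}
If $h(u)=\psi(\theta)f(\xi)g(\eta)$, then differentiation in polar coordinates on $E$ and $F$ gives, for $v\in W_1$ and $w\in W_2$,
\begin{equation}\label{eq:hess}
\begin{aligned}
A_h(\nu,\nu)&=(\psi''+\psi)fg, & A_h(v,w)&=\tfrac{\psi}{cs}\d f(v)\d g(w),\\
A_h(\nu,v)&=(\tfrac\psi c)'\,g\d f(v), & A_h(v,v)&=\tfrac{\psi}{c^2}\,g\,\nabla^2f(v,v)+(\psi-\tfrac sc\psi')fg\,|v|^2,\\
A_h(\nu,w)&=(\tfrac\psi s)'\,f\d g(w), & A_h(w,w)&=\tfrac{\psi}{s^2}\,f\,\nabla^2g(w,w)+(\psi+\tfrac cs\psi')fg\,|w|^2.
\end{aligned}
\end{equation}
In particular, $A_{B_E}=P_1/c$ and $A_{B_F}=P_2/s$ on $U$.

Call $Q\in\cK^2$ \emph{unconditional} if it is symmetric in both coordinate axes. Then
$$Q^\sharp:=\{(x,y)\in\R^n\colon(|x|,|y|)\in Q\}$$
is a convex body with support function $h_Q(|x|,|y|)$. If $Q$ is smooth, so is $Q^\sharp$, and \eqref{eq:hess} gives
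\begin{equation}\label{eq:sharp}
A_{Q^\sharp}=\lambda\,\nu\otimes\nu+\frac rc\,P_1+\frac\rho s\,P_2,
\end{equation}
where $(r,\rho)$ is the boundary point of $Q$ with outer normal $(c,s)$ and $\lambda$ is the radius of curvature there.

An \emph{adapted basis} of $u^\perp$ consists of $\nu$ and orthonormal bases $e_1,\dots,e_{p-1}$ of $W_1$ and $e_1',\dots,e_{q-1}'$ of $W_2$. For a symmetric operator $A$ on $u^\perp$, let $X_{a,b}(A)$ be the sum of the principal minors formed with $a$ basis vectors of $W_1$ and $b$ basis vectors of $W_2$. Let $Y_{a,b}(A)$ be the corresponding sum where $\nu$ is included as well. Whenever $a$ and $b$ are given, we set
$$i:=p-1-a,\qquad j:=q-1-b.$$
Expanding $\det(A+t_1P_1+t_2P_2+t_3\,\nu\otimes\nu)$, we obtain
\begin{align}
\det(A[k],P_1[i],P_2[j])&=\frac{k!\,i!\,j!}{(n-1)!}\,Y_{a,b}(A)\qquad\text{if $a+b=k-1$,}\label{eq:Y}\\
\det(A[k],P_1[i],P_2[j],\nu\otimes\nu)&=\frac{k!\,i!\,j!}{(n-1)!}\,X_{a,b}(A)\qquad\text{if $a+b=k$.}\label{eq:X}
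\end{align}

\section{Two Families of Measures}\label{se:measures}

\subsection{Mixed Area Measures with Two Balls}
We first check that $S_{a,b}(K,\cdot)$ has no mass on $E\cup F$ when $K$ is smooth.

\begin{lemma}\label{le:density}
If $K$ is smooth and $k=a+b+1$, then
$$\dd S_{a,b}(K,u)=\det\big(A_K[k],\tfrac1cP_1[i],\tfrac1sP_2[j]\big)\d u=\frac{k!\,i!\,j!}{(n-1)!}\,\frac{Y_{a,b}(A_K(u))}{c^i\,s^j}\d u.$$
\end{lemma}

\begin{proof}
For $0<\delta\le1$, replace $B_E$ and $B_F$ by the ellipsoids with support functions $(|x|^2+\delta^2|y|^2)^{1/2}$ and $(\delta^2|x|^2+|y|^2)^{1/2}$. On $U$, their Hessians are at most $1/c$ and $1/s$ times the identity, and they converge to $P_1/c$ and $P_2/s$ as $\delta\to0$. The densities of the resulting mixed area measures are therefore dominated by a multiple of $c^{-i}s^{-j}$, which is integrable since $i\le p-1$ and $j\le q-1$. The statement follows from dominated convergence, weak continuity and \eqref{eq:Y}.
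\end{proof}

\subsection{The Chiral Measure}\label{ss:chiral}
In this subsection, $p=q$. For a symmetric $n\times n$ matrix $A$, let $A_{EF}$ be its upper right $p\times p$ block. That minors of the Hessian define measure-valued valuations is known (see Knoerr \cite{KnoerrMA}). We include the short argument for our case.

\begin{lemma}\label{le:T}
There is a unique weakly continuous map $K\mapsto T(K,\cdot)$ from $\cK^n$ to the signed measures on $\sn$ that satisfies \eqref{eq:T} for smooth $K$. It is a translation invariant valuation and the diagonal of a symmetric map on $(\cK^n)^p$ that is Minkowski linear in each entry.
\end{lemma}

\begin{proof}
By \eqref{eq:CB}, the span of the matrices $\Lambda^pA$ with $A$ symmetric is the span of the tensors $w\otimes w$ with $w$ a decomposable $p$-vector. Hence every linear functional on this span is a linear combination of the functionals $\Lambda^pA\mapsto\langle\Lambda^pA\,w,w\rangle$. Such a functional is a multiple of $\det(A[p],\Pi[p])$, where $\Pi$ is the orthogonal projection whose kernel is the subspace represented by $w$. Thus
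$$\det A_{EF}=\sum\nolimits_m\lambda_m\det(A[p],\Pi_m[p])$$
with finitely many numbers $\lambda_m$ and orthogonal projections $\Pi_m$. Let $v_m(z):=|\Pi_mz|^2/2$, and fix $\omega\in C_c((0,\infty))$ with $\int_0^\infty\omega(r)r^{p-1}\d r=1$. For $\beta\in C(\sn)$, set
$$\int_{\sn}\beta(u)\d T(K,u):=\sum\nolimits_m\lambda_m\int_{\R^n}\beta\Big(\frac z{|z|}\Big)\,\omega(|z|)\d\MA(h_K[p],v_m[p];z).$$
For smooth $K$, polar coordinates give \eqref{eq:T}, since $\Hess h_K$ is homogeneous of degree $-1$. The remaining properties are inherited from mixed Monge--Amp\`ere measures, and uniqueness follows from the density of smooth bodies.
\end{proof}

For an adapted basis at $u\in U$, let $M(A)$ be the minor of $A$ with rows $\nu,e_1,\dots,e_{p-1}$ and columns $\nu,e_1',\dots,e_{p-1}'$. We have $(\xi,0)=c\,u-s\,\nu$ and $(0,\eta)=s\,u+c\,\nu$. So, if $Au=0$ and the bases $\xi,e_1,\dots,e_{p-1}$ and $\eta,e_1',\dots,e_{p-1}'$ are positively oriented, then
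\begin{equation}\label{eq:M}
\det A_{EF}=-c\,s\,M(A).
\end{equation}

\begin{lemma}\label{le:upper}
If $\zeta$ is a bounded, continuous function on $(0,\hp)$, then
$$\oZ_\zeta(K):=\int_U\zeta(\theta)\,(cs)^{-(p+1)/2}\d T(K,u)$$
converges absolutely for every $K\in\cK^n$, and $\|\oZ_\zeta\|\le C\|\zeta\|_\infty$. The functional $\oZ_\zeta$ is a translation invariant valuation and satisfies $\oZ_\zeta(\vartheta K)=\det\vartheta\,\oZ_\zeta(K)$ for $\vartheta\in\OO(p)\times\OO(p)$. If $\zeta$ tends to zero at both endpoints, then $\oZ_\zeta\in\Val_p$.
\end{lemma}

\begin{proof}
If $A$ is positive semidefinite, then so is $\Lambda^pA$, and hence $M(A)^2\le Y_{p-1,0}(A)\,Y_{0,p-1}(A)$. With \eqref{eq:M}, we get for smooth $K$ that
$$(cs)^{-(p+1)/2}\,|\det(\Hess h_K)_{EF}|\le s^{-(p-1)}Y_{p-1,0}(A_K)+c^{-(p-1)}Y_{0,p-1}(A_K).$$
By Lemma~\ref{le:density}, this implies
$$\Big|\int_U\beta\,(cs)^{-(p+1)/2}\d T(K,u)\Big|\le C\int_{\sn}|\beta|\d\big(S_{p-1,0}+S_{0,p-1}\big)(K,u)$$
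for $\beta\in C_c(U)$. By weak continuity, the same holds for all $K\in\cK^n$. For $K\subset\Bn$, the measures $S_{a,b}(K,\cdot)$ have mass at most $n\kappa_n$ by the monotonicity of mixed volumes. This gives absolute convergence and the norm estimate. The valuation and invariance properties follow from Lemma~\ref{le:T} and \eqref{eq:T}. Finally, $\oZ_\zeta$ is continuous if $\zeta$ has compact support, and the last statement follows by uniform approximation.
\end{proof}

By Lemma~\ref{le:T}, the functional $\oZ_\zeta$ has a polarization, which extends to a multilinear form $\oZ_\zeta(h_0,\dots,h_{p-1})$ on differences of support functions. Smooth functions on $\sn$ are differences of support functions of smooth bodies, and for them
\begin{equation}\label{eq:polar}
\oZ_\zeta(h_0,\dots,h_{p-1})=\int_U\zeta(\theta)\,(cs)^{-(p+1)/2}\det\big((\Hess h_0)_{EF},\dots,(\Hess h_{p-1})_{EF}\big)\d u.
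\end{equation}
If each $h_l$ is the difference of the support functions of two bodies in $R_l\Bn$, then the polarization formula gives
\begin{equation}\label{eq:polarbound}
|\oZ_\zeta(h_0,\dots,h_{p-1})|\le C\,\|\oZ_\zeta\|\,R_0\cdots R_{p-1}.
\end{equation}

\section{Integration by Parts}\label{se:reilly}

\subsection{A Reilly-Type Identity}
We use the spherical form of the identity of Reilly \cite{Reilly} (see Cheng and Yau \cite{ChengYau}). Let $h_1,\dots,h_{n-2}$ be smooth on an open subset of $\sn$, and define the symmetric tensor field $N$ by
$$\tr(NB)=\det(A_{h_1},\dots,A_{h_{n-2}},B)$$
for symmetric $B$. Then $N$ is divergence free. Indeed, $N$ is a contraction of the $A_{h_l}$ with a generalized Kronecker symbol, and each $\nabla A_{h_l}$ is a symmetric $3$-tensor.

The following result plays the role of the integral transform in \cite[Section 6]{CLM3}. We use the convention $S_{-1,b}=S_{a,-1}=0$.

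\begin{proposition}\label{prop:reilly}
Let $0\le a\le p-1$ and $0\le b\le q-1$ with $k:=a+b\ge1$, and let $f\in C([0,\hp])$. Let $\psi$ be a primitive of $f\,c^is^j$ such that $\psi(0)=0$ if $b=0$ and $\psi(\hp)=0$ if $a=0$. Then
$$\frac{k!\,i!\,j!}{(n-1)!}\int_{\sn}f(\theta)X_{a,b}(A_K)\d u=\int_{\sn}\psi(\theta)\sin\theta\d S_{a-1,b}(K,u)-\int_{\sn}\psi(\theta)\cos\theta\d S_{a,b-1}(K,u)$$
for every smooth $K$.
\end{proposition}

\noindent
Since $a+b\ge1$, at most one condition is imposed on $\psi$, so such a primitive always exists.

\begin{proof}
On $U$, form $N$ with $k$ copies of $h_K$, $i$ copies of $h_{B_E}$ and $j$ copies of $h_{B_F}$. By \eqref{eq:nu},
$$\operatorname{div}(\psi N\nu)=\psi'\,N(\nu,\nu)-\psi\,s\,\tr\big(N\,\tfrac1cP_1\big)+\psi\,c\,\tr\big(N\,\tfrac1sP_2\big).$$
By \eqref{eq:X}, the first term on the right is $\frac{k!\,i!\,j!}{(n-1)!}fX_{a,b}(A_K)$. By Lemma~\ref{le:density}, the two traces are the densities of $S_{a-1,b}(K,\cdot)$ and $S_{a,b-1}(K,\cdot)$. This remains true for $a=0$ or $b=0$, because a mixed discriminant with $p$ copies of $P_1$ or $q$ copies of $P_2$ vanishes.

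Apply the divergence theorem on $\{\delta<\theta<\hp-\delta\}$. As $A_K$ is bounded, the flux through a level set of $\theta$ is at most a constant times
$$|\psi(\theta)|\,c^{p-1-i}s^{q-1-j}=|\psi(\theta)|\,c^as^b.$$
By the assumptions on $\psi$, this tends to zero at both endpoints. Letting $\delta\to0$ concludes the proof.
\end{proof}

Taking $f=0$ and $\psi=1$ and shifting the index $b$, we obtain
\begin{equation}\label{eq:relation}
\int_{\sn}\cos\theta\d S_{a,b}(K,u)=\int_{\sn}\sin\theta\d S_{a-1,b+1}(K,u)
\end{equation}
for $a\ge1$ and $b\le q-2$. By continuity, this holds for all $K\in\cK^n$.

\subsection{An Identity for the Chiral Measure}
Let $p=q$ and let $\zeta$ be bounded and continuous on $(0,\hp)$. We use the variable $\tau:=\log\tan\theta$, for which $\dd\theta=cs\d\tau$ and $2cs\cosh\tau=1$, and we set
\begin{equation}\label{eq:w}
w(\tau):=\zeta(\theta)\,(cs)^{-1/2}=\zeta(\theta)\sqrt{2\cosh\tau}.
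\end{equation}

\begin{lemma}\label{le:stokes}
For $0\le l\le p-1$, let $h_l=\psi_l(\theta)f_l(\xi)g_l(\eta)$ with $\psi_l\in C_c^\infty((0,\hp))$ and $f_l,g_l\in C^\infty(\mathbb S^{p-1})$. Define $\varphi$ by $\psi_0(\theta)\cdots\psi_{p-1}(\theta)=(cs)^{p/2}\varphi(\tau)$, and let
$$\mu:=\int_{\mathbb S^{p-1}}f_0\d f_1\wedge\dots\wedge\dd f_{p-1}\,\int_{\mathbb S^{p-1}}g_0\d g_1\wedge\dots\wedge\dd g_{p-1}.$$
Then
$$p!\,\oZ_\zeta(h_0,\dots,h_{p-1})=\mu\int_\R w\,\Big(\frac{p^2}4\,\varphi-\varphi''\Big)\d\tau.$$
\end{lemma}

\begin{proof}
We work with double forms, that is, with functions taking values in the ungraded tensor product of the exterior algebras of $E$ and $F$. The exterior derivatives $\dd_x$ and $\dd_y$ commute, and the forms $\Omega_l:=\dd_x\dd_yh_l$ are closed for both. Therefore
$$\dd_x\dd_y(h_0\,\Omega_1\cdots\Omega_{p-1})=\Omega_0\cdots\Omega_{p-1}=p!\,\Delta\;(\dd x_1\wedge\dots\wedge\dd x_p)\otimes(\dd y_1\wedge\dots\wedge\dd y_p),$$
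where $\Delta:=\det((\Hess h_0)_{EF},\dots,(\Hess h_{p-1})_{EF})$. Let $I(r,\rho)$ be the integral of $h_0\,\Omega_1\cdots\Omega_{p-1}$ over $\{|x|=r\}\times\{|y|=\rho\}$. Applying Stokes' theorem to spherical shells in $E$ and in $F$ and differentiating, we get
$$\partial_r\partial_\rho I(r,\rho)=p!\,(r\rho)^{p-1}\int_{\mathbb S^{p-1}}\int_{\mathbb S^{p-1}}\Delta(r\xi,\rho\eta)\d\xi\d\eta.$$
Hence \eqref{eq:polar} becomes
$$p!\,\oZ_\zeta(h_0,\dots,h_{p-1})=\int_0^{\pi/2}\zeta(\theta)\,(cs)^{-(p+1)/2}\,(\partial_r\partial_\rho I)(c,s)\d\theta.$$
The function $I$ is homogeneous of degree $p$, and $I(c,s)=\mu\,\psi_0(\theta)\cdots\psi_{p-1}(\theta)$. So $I(r,\rho)=\mu\,(r\rho)^{p/2}\varphi(\log(\rho/r))$, which gives
$$\partial_r\partial_\rho I=\mu\,(r\rho)^{p/2-1}\Big(\frac{p^2}4\,\varphi-\varphi''\Big).$$
It remains to substitute $\dd\theta=cs\d\tau$.
\end{proof}

\section{Recovering the Densities}\label{se:densities}

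\subsection{Joins of Balls}
For $1\le k\le n-1$, let $\mathcal I_k$ be the set of pairs $(a,b)$ with $0\le a\le p-1$, $0\le b\le q-1$ and $a+b=k-1$. Let $\mathcal A_k$ be the Banach space of families $\alpha=(\alpha_{a,b})_{(a,b)\in\mathcal I_k}$ in $C([0,\hp])$ that satisfy \eqref{eq:normal}. For $\alpha\in\mathcal A_k$, set
$$\oZ^\alpha(K):=\sum_{(a,b)\in\mathcal I_k}\int_{\sn}\alpha_{a,b}(\theta)\d S_{a,b}(K,u).$$
Then $\alpha\mapsto\oZ^\alpha$ is a bounded linear map from $\mathcal A_k$ to the $\OO(p)\times\OO(q)$ invariant elements of $\Val_k$. By \eqref{eq:relation}, sums of this form whose densities do not satisfy \eqref{eq:normal} lie in its range as well: subtract $\alpha_{a,b}(0)\cos\theta$ from $\alpha_{a,b}$ and add $\alpha_{a,b}(0)\sin\theta$ to $\alpha_{a-1,b+1}$.

For $\theta\in[0,\hp]$, consider the join
$$J_\theta:=\conv\big(\sin\theta\,B_E\cup\cos\theta\,B_F\big).$$
For $\oZ\in\Val_k$, define $z_{a,b}(\theta)$ by the polynomial expansion
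\begin{equation}\label{eq:z}
\oZ(J_\theta+t_1B_E+t_2B_F)=\gamma_k\sum_{a+b\le k}z_{a,b}(\theta)\,\frac{t_1^a\,t_2^b}{a!\,b!},\qquad\gamma_k:=\frac{k!\,p!\,q!\,\kappa_p\kappa_q}{(n-1)!}.
\end{equation}
The coefficients are fixed linear combinations of finitely many values of the left side. So they are continuous in $\theta$ and bounded by $C\|\oZ\|$. For $a+b=k$, they do not depend on $\theta$.

\begin{proposition}\label{prop:joins}
If $\alpha\in\mathcal A_k$ and $\oZ=\oZ^\alpha$, then, for $(a,b)\in\mathcal I_k$,
$$\alpha_{a,b}(\theta)=\begin{cases}z_{a,b}(\theta)-z_{a,b+1}\cos\theta\quad&\text{if $a\ge1$ and $b\le q-2$,}\\ z_{a,b}(\theta)&\text{otherwise.}\end{cases}$$
In particular, $\|\alpha_{a,b}\|_\infty\le C\|\oZ^\alpha\|$.
\end{proposition}

\begin{proof}
Let $Q\in\cK^2$ be smooth and unconditional. By \eqref{eq:sharp},
$$Y_{a,b}(A_{Q^\sharp})=\binom{p-1}a\binom{q-1}b\lambda\,\Big(\frac rc\Big)^a\Big(\frac\rho s\Big)^b.$$
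Since $\lambda\d\theta$ is arc length, Lemma~\ref{le:density} gives
\begin{equation}\label{eq:planar}
\oZ^\alpha(Q^\sharp)=\gamma_k\sum_{(a,b)\in\mathcal I_k}\int_{\partial_+Q}\alpha_{a,b}(\theta)\,\frac{r^a\rho^b}{a!\,b!}\d\mathcal H^1(r,\rho).
\end{equation}
Here $\partial_+Q$ is the part of the boundary in the open positive quadrant, and $\theta$ is the angle of the outer normal at $(r,\rho)$. By the weak continuity of support measures \cite[Section 4.2]{Schneider}, formula \eqref{eq:planar} extends to all unconditional $Q$ with interior points.

Now fix $\theta$ and $t_1,t_2>0$, and let
$$Q=\conv\{(\pm s,0),(0,\pm c)\}+[-t_1,t_1]\times[-t_2,t_2].$$
Then $Q^\sharp=J_\theta+t_1B_E+t_2B_F$, and $\partial_+Q$ consists of three segments with normal angles $0$, $\theta$ and $\hp$. The term of $(a,b)$ in the sum in \eqref{eq:planar} equals
\begin{multline*}
\alpha_{a,b}(0)\,\frac{(t_1+s)^a\,t_2^{b+1}}{a!\,(b+1)!}+\alpha_{a,b}(\theta)\int_0^1\frac{(t_1+\sigma s)^a\,(t_2+(1-\sigma)c)^b}{a!\,b!}\d\sigma\\
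+\alpha_{a,b}(\hp)\,\frac{t_1^{a+1}\,(t_2+c)^b}{(a+1)!\,b!}.
\end{multline*}
Put $\alpha_{a,b}:=0$ for $(a,b)\notin\mathcal I_k$. Comparing coefficients with \eqref{eq:z}, we obtain for $(a,b)\in\mathcal I_k$ that
\begin{align*}
z_{a,b+1}&=\alpha_{a,b}(0)+\alpha_{a-1,b+1}(\hp),\\
z_{a,b}(\theta)&=\alpha_{a,b}(\theta)+s\,\alpha_{a+1,b-1}(0)+c\,\alpha_{a-1,b+1}(\hp).
\end{align*}
By \eqref{eq:normal}, we always have $\alpha_{a+1,b-1}(0)=0$. If $a\ge1$ and $b\le q-2$, then also $\alpha_{a,b}(0)=0$, and so $\alpha_{a-1,b+1}(\hp)=z_{a,b+1}$. Otherwise $(a-1,b+1)\notin\mathcal I_k$. The statement follows.
\end{proof}

\subsection{Oscillating Support Functions}
In this subsection, $p=q$. The next lemma shows that, at distance $\varepsilon$ from $E$, a support function can oscillate with amplitude $\varepsilon$ and with frequency $\varepsilon^{-1/2}$ along $E$.

\begin{lemma}\label{le:dc}
Let $0<\varepsilon\le\pi/4$ and $\psi\in C_c^\infty((\varepsilon/4,7\varepsilon/4))$. Let $f,g\in C^\infty(\mathbb S^{p-1})$ satisfy $|\nabla^mf|\le C\varepsilon^{-m/2}$ and $|\nabla^mg|\le C$ for $m=0,1,2$. Then $h=\psi(\theta)f(\xi)g(\eta)$ is the difference of the support functions of two convex bodies contained in $C\|\psi''\|_{L^1}\Bn$.
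\end{lemma}

\begin{proof}
We may assume that $\|\psi''\|_{L^1}=1$. Then $|\psi'|\le1$ and $|\psi|\le2\varepsilon$. For $\varepsilon/4\le\theta\le7\varepsilon/4$, we have $c\ge1/C$ and $\varepsilon/C\le s\le C\varepsilon$. So, by \eqref{eq:hess}, the blocks of $A_h$ with respect to $\R\nu\oplus W_1\oplus W_2$ are bounded by $C$ times the entries of
$$\begin{pmatrix}|\psi''|+1&\varepsilon^{-1/2}&\varepsilon^{-1}\\ \varepsilon^{-1/2}&1&\varepsilon^{-1/2}\\ \varepsilon^{-1}&\varepsilon^{-1/2}&\varepsilon^{-1}\end{pmatrix}.$$
The inequality between arithmetic and geometric mean now gives
\begin{equation}\label{eq:semiconvex}
-A_h\le C\Big(\big(|\psi''|+\varepsilon^{-1}\big)\,\nu\otimes\nu+P_1+\tfrac1s\,P_2\Big).
\end{equation}

Choose a smooth, positive function $\lambda$ on the circle, symmetric in both axes, with $\lambda\ge|\psi''|+\varepsilon^{-1}$ on $[\varepsilon/4,7\varepsilon/4]$ and $\int_0^{\pi/2}\lambda\d\theta\le3$. It is the radius of curvature of an unconditional body $Q\in\cK^2$ of perimeter at most $12$. Hence $L:=Q^\sharp+\Bn+B_F$ is contained in $C\Bn$. By \eqref{eq:sharp} and \eqref{eq:semiconvex}, the Hessian of $h+Ch_L$ is positive semidefinite where $\varepsilon/4<\theta<7\varepsilon/4$. Outside the support of $h$, this function equals $Ch_L$. It is therefore locally convex on $\R^n\backslash\{0\}$ and, being continuous, convex on $\R^n$. Thus $h+Ch_L$ is a support function that is bounded by a constant on $\sn$, and $h=(h+Ch_L)-Ch_L$.
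\end{proof}

\begin{proposition}\label{prop:lower}
If $\zeta$ is bounded and continuous on $(0,\hp)$, then $\|\zeta\|_\infty\le C\|\oZ_\zeta\|$.
\end{proposition}

\begin{proof}
Let $w$ be given by \eqref{eq:w}. We first show that
\begin{equation}\label{eq:local}
\Big|\int_\R w\,\Big(\frac{p^2}4\,\varphi-\varphi''\Big)\d\tau\Big|\le C\,\|\oZ_\zeta\|\,e^{|\tau_0|/2}\,\|\varphi''\|_{L^1}
\end{equation}
for every $\tau_0\in\R$ and $\varphi\in C_c^\infty((\tau_0-\frac14,\tau_0+\frac14))$.

Interchanging $x$ and $y$ transposes the matrix in \eqref{eq:T} and replaces $\tau$ by $-\tau$. So we may assume that $\tau_0\le0$. Put $\varepsilon:=\arctan e^{\tau_0}$ and note that $\frac\pi4e^{\tau_0}\le\varepsilon\le\frac\pi4$. Let
$$\psi_0(\theta):=(cs)^{p/2}\varphi(\tau).$$
Since $\dd\log\theta/\dd\tau=cs/\theta\le1$, the function $\psi_0$ is supported in $[\varepsilon/2,3\varepsilon/2]$, where $cs$ is comparable to $\varepsilon$. The chain rule gives
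$$|\psi_0''(\theta)|\le C\,(cs)^{p/2-2}\big(|\varphi|+|\varphi'|+|\varphi''|\big)(\tau),$$
and hence $\|\psi_0''\|_{L^1}\le C\varepsilon^{p/2-1}\|\varphi''\|_{L^1}$. Fix $\omega\in C_c^\infty((\frac14,\frac74))$ with $\omega=1$ on $[\frac12,\frac32]$. For $1\le l\le p-1$, set $\psi_l(\theta):=\varepsilon\,\omega(\theta/\varepsilon)$. Then $\|\psi_l''\|_{L^1}\le C$ and
$$\psi_0\cdots\psi_{p-1}=\varepsilon^{p-1}(cs)^{p/2}\varphi.$$

With $\sigma:=\varepsilon^{-1/2}$ and $1\le l\le p-1$, define
$$f_0(\xi):=\xi_p\prod_{m=1}^{p-1}\cos(\sigma\xi_m),\qquad f_l(\xi):=\sin(\sigma\xi_l),\qquad g_0(\eta):=\eta_p,\qquad g_l(\eta):=\eta_l.$$
By Stokes' theorem, the constant in Lemma~\ref{le:stokes} satisfies
$$|\mu|=\kappa_p\,\sigma^{p-1}\int_{B^p}\prod_{m=1}^{p-1}\cos^2(\sigma x_m)\d x\ge\frac1C\,\varepsilon^{-(p-1)/2}.$$
For the inequality, restrict the integral to a cube $[-\delta,\delta]^p\subset B^p$ and use that $\int_{-\delta}^\delta\cos^2(\sigma t)\d t\ge\delta/2$. Apply Lemma~\ref{le:stokes} to $h_l:=\psi_lf_lg_l$, and estimate $\oZ_\zeta(h_0,\dots,h_{p-1})$ by \eqref{eq:polarbound} and Lemma~\ref{le:dc}. We obtain
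$$\varepsilon^{(p-1)/2}\,\Big|\int_\R w\,\Big(\frac{p^2}4\,\varphi-\varphi''\Big)\d\tau\Big|\le C\,\|\oZ_\zeta\|\,\varepsilon^{p/2-1}\,\|\varphi''\|_{L^1},$$
which is \eqref{eq:local}. Since $w$ is continuous, mollification shows that \eqref{eq:local} also holds for functions $\varphi$ with compact support in the same interval whose second derivative is a finite measure. In this case, $\|\varphi''\|_{L^1}$ stands for the total variation.

Now fix $\tau_1\in\R$. The function $\Gamma(\tau):=\frac1p\,e^{-p|\tau-\tau_1|/2}$ satisfies $\frac{p^2}4\Gamma-\Gamma''=\delta_{\tau_1}$. Choose $\beta\in C_c^\infty((-\frac14,\frac14))$ with $\sum_{m\in\mathbb Z}\beta(\tau-\frac m4)=1$, and set $\varphi_m:=\beta(\cdot-\frac m4)\,\Gamma$. The total variation of $\varphi_m''$ is at most $Ce^{-p|m/4-\tau_1|/2}$. Since $w=O(e^{|\tau|/2})$ and $p\ge2$, we may sum over $m$ to get
$$w(\tau_1)=\sum_{m\in\mathbb Z}\int_\R w\,\Big(\frac{p^2}4\,\varphi_m-\varphi_m''\Big).$$
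Using \eqref{eq:local} and once more that $p\ge2$, we conclude that
$$|w(\tau_1)|\le C\,\|\oZ_\zeta\|\sum_{m\in\mathbb Z}e^{|m|/8}\,e^{-p|m/4-\tau_1|/2}\le C\,\|\oZ_\zeta\|\,e^{|\tau_1|/2}.$$
By \eqref{eq:w}, this is the statement.
\end{proof}

\section{Proofs of the Main Results}\label{se:proofs}

Let $G:=\OO(p)\times\OO(q)$ and $1\le k\le n-1$. The group $G$ has four characters that are trivial on $\SO(p)\times\SO(q)$. At $\vartheta=(\vartheta_1,\vartheta_2)$, they take the values $1$, $\det\vartheta_1$, $\det\vartheta_2$ and $\det\vartheta=\det\vartheta_1\det\vartheta_2$. For such a character $\chi$, let
$$\Val_k^\chi:=\{\oZ\in\Val_k\colon\oZ(\vartheta K)=\chi(\vartheta)\oZ(K)\text{ for all $\vartheta\in G$ and $K\in\cK^n$}\}.$$
The space of $\SO(p)\times\SO(q)$ invariant elements of $\Val_k$ is the direct sum of these four spaces. Integrating $\chi(\vartheta)\oZ(\vartheta K)$ with respect to the Haar probability measure of $G$ defines a projection of norm at most one from $\Val_k$ onto $\Val_k^\chi$.

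\subsection{Reduction to Two Characters}

\begin{lemma}\label{le:characters}
If $\chi\ne1$ and $\Val_k^\chi\ne\{0\}$, then $\chi=\det$ and $p=q=k$.
\end{lemma}

\begin{proof}
We first show that every $\SO(p)\times\SO(q)$ invariant element of $\Val_k$ is even. Otherwise its odd part is a non-zero invariant valuation. By the Peter--Weyl theorem, the projection of this part to some irreducible $\SO(n)$-subrepresentation of odd valuations is a non-zero invariant vector. Let $\lambda$ be the highest weight. By Theorem~\ref{thm:abs}, we have $\lambda_j\in\{0,\pm2\}$ for $j\ge2$, and so $\lambda_1$ is odd. On the other hand, $\SO(n)/(\SO(p)\times\SO(q))$ is a symmetric space of rank at least two. By the Cartan--Helgason theorem \cite[Chapter V, Theorem 4.1]{Helgason}, applied to the restricted root $e_1-e_2$, a representation with a non-zero invariant vector has $\lambda_1-\lambda_2$ even. This is a contradiction.

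Now let $\oZ\in\Val_k^\chi$ be non-zero. By Theorem~\ref{thm:klain}, there is a $k$-dimensional subspace $L$ on which $\oZ$ is a non-zero multiple of volume. Hence $\chi(\vartheta)=1$ whenever $\vartheta\in G$ and $\vartheta L=L$. By the theory of principal angles, $\R^n$ is an orthogonal sum of lines and planes that are invariant under the orthogonal projections onto $E$ and $L$, where each plane meets each of $E$, $F$ and $L$ in a line. The map that is $-\operatorname{id}$ on one of these summands and the identity on the others belongs to $G$ and preserves $L$. Choosing a summand that meets $E$, or one that meets $F$, we see that $\chi$ is neither $\det\vartheta_1$ nor $\det\vartheta_2$. So $\chi=\det$, and then no summand can be a line. It follows that $p=q=k$.
\end{proof}

\subsection{A Dense Set of Valuations}
By the Laplace expansion, $\det(A[k],B_1,\dots,B_{n-1-k})$ is a linear function of $\Lambda^kA$. Hence a mixed volume with smooth reference bodies satisfies
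\begin{equation}\label{eq:Phi}
\oZ(K)=\int_{\sn}\tr\big(\Phi(u)\,\Lambda^kA_K(u)\big)\d u
\end{equation}
for smooth $K$, where $\Phi(u)$ is an endomorphism of $\Lambda^k(u^\perp)$ that depends continuously on $u$. The projection of $\oZ$ to $\Val_k^\chi$ is again of this form, with an averaged field that satisfies
\begin{equation}\label{eq:equivariant}
\vartheta^{-1}\,\Phi(\vartheta u)\,\vartheta=\chi(\vartheta)\,\Phi(u)
\end{equation}
for $\vartheta\in G$. By Theorem~\ref{thm:alesker}, the elements of $\Val_k^\chi$ with \eqref{eq:Phi} and \eqref{eq:equivariant} are dense in $\Val_k^\chi$.

\begin{lemma}\label{le:dense}
Let $\oZ\in\Val_k^\chi$ satisfy \eqref{eq:Phi} and \eqref{eq:equivariant} with a continuous field $\Phi$.
\begin{enumerate}
\item[(a)] If $\chi=1$, then $\oZ=\oZ^\alpha$ for some $\alpha\in\mathcal A_k$.
\item[(b)] If $\chi=\det$ and $p=q=k$, then $\oZ=\oZ_\zeta$ for some $\zeta\in C([0,\hp])$ with $\zeta(0)=\zeta(\hp)=0$.
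\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\xi$ and $\eta$ and bases of $W_1$ and $W_2$. Together with $\nu$, they form an orthonormal basis of $u^\perp$ along the curve $u=(c\,\xi,s\,\eta)$ that depends continuously on $\theta\in[0,\hp]$. So the entries $\Phi_{I,J}$ of $\Phi(u)$, indexed by $k$-element subsets $I,J$ of this basis, are continuous on $[0,\hp]$. For $u\in U$, the stabilizer of $u$ in $G$ is $\OO(W_1)\times\OO(W_2)$.

(a) Changing the sign of a single basis vector of $W_1$ or $W_2$ in \eqref{eq:equivariant} shows that $\Phi_{I,J}=0$ unless $I$ and $J$ contain the same basis vectors of $W_1\oplus W_2$. Since $|I|=|J|$, this means that $I=J$. Permuting basis vectors, we see that $\Phi_{I,I}$ depends only on $\theta$ and on the numbers of elements of $I$ in $W_1$ and $W_2$. As $G$ is transitive on the level sets of $\theta$, we have on $U$ that
$$\tr(\Phi(u)\,\Lambda^kA)=\sum_{a+b=k}f_{a,b}(\theta)\,X_{a,b}(A)+\sum_{a+b=k-1}g_{a,b}(\theta)\,Y_{a,b}(A)$$
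with $f_{a,b},g_{a,b}\in C([0,\hp])$. Apply Proposition~\ref{prop:reilly} to the first sum and Lemma~\ref{le:density} to the second. This represents $\oZ(K)$ for smooth $K$ as a sum of integrals of continuous functions of $\theta$ with respect to $S_{a,b}(K,\cdot)$, where $(a,b)\in\mathcal I_k$. By continuity, the representation holds on $\cK^n$, and \eqref{eq:normal} is achieved by \eqref{eq:relation}.

(b) Now the sign changes show that $\Phi_{I,J}=0$ unless each of the $2p-2$ basis vectors of $W_1\oplus W_2$ belongs to exactly one of $I$ and $J$. Since $|I|=|J|=p$, both sets then contain $\nu$. We claim that
\begin{equation}\label{eq:multiple}
\tr(\Phi(u)\,\Lambda^pA)=\phi(\theta)\,M(A)
\end{equation}
for all symmetric $A$, where $\phi$ is a fixed linear combination of the entries of $\Phi$ and thus continuous on $[0,\hp]$.

By \eqref{eq:CB}, it suffices to prove this when $\Lambda^pA=v\otimes v$ with a decomposable $p$-vector $v$. Write $v=\nu\wedge v'+v''$ with $v'$ and $v''$ in the exterior algebra of $W_1\oplus W_2$. Then $v'$ is decomposable, and both sides of \eqref{eq:multiple} are quadratic forms in $v'$ alone. Both transform with the character $\det$ under $\OO(W_1)\times\OO(W_2)$. By the singular value decomposition, the orbits of the multiples of the vectors
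$$v'=(e_1+\sigma_1e_1')\wedge\dots\wedge(e_{p-1}+\sigma_{p-1}e_{p-1}')$$
are dense in the decomposable $(p-1)$-vectors. For such $v'$, the product of two coordinates with complementary index sets is $0$ or $\pm\sigma_1\cdots\sigma_{p-1}$, where the case and the sign depend only on the index sets. In particular, $M(A)=\sigma_1\cdots\sigma_{p-1}$. This proves \eqref{eq:multiple}.

With positively oriented bases, \eqref{eq:M} and \eqref{eq:multiple} show that the integrand in \eqref{eq:Phi} equals $-\phi(\theta)(cs)^{-1}\det(\Hess h_K)_{EF}$ along our curve. By \eqref{eq:equivariant}, the same holds on all of $U$. Hence $\oZ$ agrees on smooth bodies with $\oZ_\zeta$, where $\zeta:=-\phi\,(cs)^{(p-1)/2}$. This function vanishes at both endpoints. So $\oZ_\zeta$ is continuous by Lemma~\ref{le:upper}, and $\oZ=\oZ_\zeta$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:unique}}
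By the properties of mixed area measures and Lemma~\ref{le:upper}, the right side of \eqref{eq:main} defines a continuous, translation and $\SO(p)\times\SO(q)$ invariant valuation.

For the converse, let $1\le k\le n-1$. The map $\alpha\mapsto\oZ^\alpha$ from $\mathcal A_k$ to $\Val_k^1$ is bounded. By Proposition~\ref{prop:joins}, it is also bounded from below, so it is injective with closed range. Its range is dense by Lemma~\ref{le:dense}\,(a). Hence it is an isomorphism of Banach spaces. In the same way, Lemma~\ref{le:upper}, Proposition~\ref{prop:lower} and Lemma~\ref{le:dense}\,(b) show that, for $p=q$, the map $\zeta\mapsto\oZ_\zeta$ is an isomorphism from $\{\zeta\in C([0,\hp])\colon\zeta(0)=\zeta(\hp)=0\}$ onto $\Val_p^{\det}$.

A continuous, translation and $\SO(p)\times\SO(q)$ invariant valuation $\oZ$ is the sum of its homogeneous components, which are invariant as well. Their norms are at most $C\|\oZ\|$, since $\oZ(\lambda K)$ is a polynomial in $\lambda$. The components of degree $0$ and $n$ are $c_0$ and $c_nV_n$. By Lemma~\ref{le:characters}, every other component lies in $\Val_k^1$, except that for $p=q=k$ it lies in $\Val_p^1\oplus\Val_p^{\det}$. These decompositions are unique, and the corresponding projections are bounded. Both theorems now follow from the two isomorphisms.\qed

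\section{Additional Results and Applications}

\subsection{Valuations with Values in Functions on Grassmannians}
Let $\Gr_p$ be the Grassmannian of $p$-dimensional subspaces of $\R^n$, and equip $C(\Gr_p)$ with the supremum norm. A map $\Psi\colon\cK^n\to C(\Gr_p)$ is \emph{rotation equivariant} if $\Psi(\vartheta K)(\vartheta L)=\Psi(K)(L)$ for all $\vartheta\in\SO(n)$. Projection functions and their Radon transforms are examples.

\begin{corollary}
Let $2\le p\le n-2$. A map $\Psi\colon\cK^n\to C(\Gr_p)$ is a continuous, translation invariant, rotation equivariant valuation if and only if there are $c_0,c_n,\alpha_{a,b}$ and $\zeta$ as in Theorem~\ref{thm:main} such that $\Psi(K)(L)$ is given by the right side of \eqref{eq:main}, with $E$ and $F$ replaced by $L$ and $L^\perp$. If $n\ne2p$, then every such valuation is $\OO(n)$ equivariant.
\end{corollary}

\noindent
Here, for $n=2p$, the subspaces $L$ and $L^\perp$ are oriented such that together they give the orientation of $\R^n$.

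\begin{proof}
If $\Psi$ is given, apply Theorem~\ref{thm:main} to $K\mapsto\Psi(K)(E)$ and use equivariance. Conversely, every valuation $\oZ$ of the form \eqref{eq:main} is invariant under $G\cap\SO(n)$, which is the stabilizer of $E$ in $\SO(n)$. So $\Psi(K)(\vartheta E):=\oZ(\vartheta^{-1}K)$ is well-defined for $\vartheta\in\SO(n)$ and has the required properties. If $p\ne q$, then $\oZ$ is invariant under all of $G$, which gives the last statement.
\end{proof}

\subsection{Determination by Invariant Bodies}

\begin{corollary}
A continuous, translation and $\SO(p)\times\SO(q)$ invariant valuation vanishes on all $\SO(p)\times\SO(q)$ invariant convex bodies if and only if it is zero or $p=q$ and it equals $\oZ_\zeta$ for some $\zeta\in C([0,\hp])$ with $\zeta(0)=\zeta(\hp)=0$.
\end{corollary}

\begin{proof}
Since $p,q\ge2$, the bodies in question are $G$ invariant, so $\oZ_\zeta$ vanishes on them. If a valuation vanishes on these bodies, then so do its homogeneous components. Hence $c_0=c_n=0$ in \eqref{eq:main}, and the normalized densities $\alpha_{a,b}$ vanish by Proposition~\ref{prop:joins}.
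\end{proof}

\subsection{The Critical Singularity}
We conclude by showing that the condition on $\zeta$ in Theorem~\ref{thm:main} is what separates continuous valuations from merely bounded ones.

\begin{corollary}\label{co:discontinuous}
Let $p=q$ and let $\zeta$ be bounded and continuous on $(0,\hp)$. The translation invariant valuation $\oZ_\zeta$ is bounded on bounded subsets of $\cK^n$. It is continuous if and only if $\zeta$ tends to zero at both endpoints.
\end{corollary}

\begin{proof}
By Lemma~\ref{le:upper}, only the necessity of the condition remains to be shown. If $\oZ_\zeta$ is continuous, then it belongs to $\Val_p^{\det}$. So it equals $\oZ_{\tilde\zeta}$ for some $\tilde\zeta\in C([0,\hp])$ that vanishes at both endpoints. Proposition~\ref{prop:lower}, applied to $\zeta-\tilde\zeta$, gives $\zeta=\tilde\zeta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alesker00} S. Alesker, \emph{On P. McMullen's conjecture on translation invariant valuations}, Adv. Math. \textbf{155} (2000), 239--263.

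\bibitem{Alesker01} S. Alesker, \emph{Description of translation invariant valuations on convex sets with solution of P. McMullen's conjecture}, Geom. Funct. Anal. \textbf{11} (2001), 244--272.

\bibitem{Alesker03} S. Alesker, \emph{Hard Lefschetz theorem for valuations, complex integral geometry, and unitarily invariant valuations}, J. Differential Geom. \textbf{63} (2003), 63--95.

\bibitem{ABS} S. Alesker, A. Bernig, and F. E. Schuster, \emph{Harmonic analysis of translation invariant valuations}, Geom. Funct. Anal. \textbf{21} (2011), 751--773.

\bibitem{AleskerBernstein} S. Alesker and J. Bernstein, \emph{Range characterization of the cosine transform on higher Grassmannians}, Adv. Math. \textbf{184} (2004), 367--379.

\bibitem{Bernig} A. Bernig, \emph{A Hadwiger-type theorem for the special unitary group}, Geom. Funct. Anal. \textbf{19} (2009), 356--372.

\bibitem{BernigFaifman} A. Bernig and D. Faifman, \emph{Valuation theory of indefinite orthogonal groups}, J. Funct. Anal. \textbf{273} (2017), 2167--2247.

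\bibitem{BernigFu} A. Bernig and J. H. G. Fu, \emph{Hermitian integral geometry}, Ann. of Math. (2) \textbf{173} (2011), 907--945.

\bibitem{BHO} L. Brauner, G. C. Hofst\"atter, and O. Ortega-Moreno, \emph{The Klain approach to zonal valuations}, arXiv preprint (2024).

\bibitem{BOS} L. Brauner, O. Ortega-Moreno, and F. E. Schuster, \emph{Radon transforms of projection functions and Aleksandrov--Fenchel inequalities}, arXiv:2610.18268.

\bibitem{ChengYau} S.-Y. Cheng and S.-T. Yau, \emph{On the regularity of the solution of the $n$-dimensional Minkowski problem}, Comm. Pure Appl. Math. \textbf{29} (1976), 495--516.

\bibitem{CLM1} A. Colesanti, M. Ludwig, and F. Mussnig, \emph{The Hadwiger theorem on convex functions, I}, Geom. Funct. Anal. \textbf{34} (2024), 1839--1898.

\bibitem{CLM3} A. Colesanti, M. Ludwig, and F. Mussnig, \emph{The Hadwiger theorem on convex functions, III: Steiner formulas and mixed Monge--Amp\`ere measures}, arXiv:2111.05648.

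\bibitem{Hadwiger} H. Hadwiger, \emph{Vorlesungen \"uber Inhalt, Oberfl\"ache und Isoperimetrie}, Springer, Berlin, 1957.

\bibitem{Helgason} S. Helgason, \emph{Groups and Geometric Analysis}, Academic Press, Orlando, 1984.

\bibitem{HMU} D. Hug, F. Mussnig, and J. Ulivelli, \emph{Kubota-type formulas and supports of mixed measures}, arXiv preprint (2024).

\bibitem{Klain} D. A. Klain, \emph{Even valuations on convex bodies}, Trans. Amer. Math. Soc. \textbf{352} (2000), 71--93.

\bibitem{KnoerrSingular} J. Knoerr, \emph{Singular valuations and the Hadwiger theorem on convex functions}, arXiv preprint (2022).

\bibitem{KnoerrMA} J. Knoerr, \emph{Monge--Amp\`ere operators and valuations}, Calc. Var. Partial Differential Equations \textbf{63} (2024).

\bibitem{KnoerrZonal} J. Knoerr, \emph{Zonal valuations on convex bodies}, arXiv preprint (2024).

\bibitem{KnoerrHyp} J. Knoerr, \emph{Hadwiger's theorem on hyperbolic space}, arXiv:2609.29716.

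\bibitem{Reilly} R. C. Reilly, \emph{On the Hessian of a function and the curvatures of its graph}, Michigan Math. J. \textbf{20} (1973), 373--383.

\bibitem{Schneider} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, second expanded ed., Cambridge University Press, Cambridge, 2014.

\bibitem{SchusterWannerer} F. E. Schuster and T. Wannerer, \emph{Minkowski valuations and generalized valuations}, J. Eur. Math. Soc. \textbf{20} (2018), 1851--1884.

\bibitem{WangWu} S. Wang and S. Wu, \emph{The spherical Hadwiger theorem}, arXiv:2608.27305.

\end{thebibliography}

\end{document}
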